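\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\newtheorem*{htheorem}{Heuristic main theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\LBS}{\mathrm{LBS}}
\newcommand{\ELBS}{\mathrm{ELBS}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Cartesian products of bifurcations in generic families\\
of vector fields on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakiev and Ilyashenko proved that a family of vector fields on $S^2$ with a disconnected large bifurcation support is a Cartesian product of bifurcations, provided that its factors have the strong extension triviality property and are topologically distinguished. We ask when a generic family needs no such hypotheses. We prove that in a generic $n$-parameter family the support has at most $n$ components, and that whenever it has $n$, the bifurcation is a product of $n$ one-parameter ones. This proves their conjectures on two-parameter families and on families with $n$ components. In the opposite direction, for all $m\ge2$ and $n\ge m+2$ we construct an open set of $n$-parameter families in which a support with $m$ components gives no product decomposition. The case $n=m+1$ is settled only in part.
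\end{abstract}

\section{Introduction}

A vector field on the two-sphere may have several degeneracies in different parts of its phase portrait. One expects them to unfold independently, so that the whole bifurcation is a Cartesian product of smaller ones. This paper determines, except in one borderline case, for which numbers of parameters and of parts this happens in generic families. We describe the results informally first. Exact statements are in Section~\ref{sec:def}.

The part of the phase portrait that takes part in a bifurcation is its \emph{large bifurcation support} ($\LBS$), introduced by Goncharuk and Ilyashenko \cite{GI}. The main theorem of Bakiev and Ilyashenko \cite{BI} says that a family whose $\LBS$ splits into two pieces is a Cartesian product, under two hypotheses. The first is strong extension triviality (SET): additional parameters must not change the bifurcation near either piece, up to moderate equivalence. The second (TD) requires the subfamilies that preserve the degeneracies to be topologically distinguished. The verification of SET, even in codimension one, is left in \cite{BI} to forthcoming work.

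Conjectures 1, 2 and 3 of \cite{BI} assert that a generic family is a product in the following three situations:
\begin{itemize}
\item[(C1)] there are two parameters and the $\LBS$ is disconnected;
\item[(C2)] there are $n$ parameters and the $\LBS$ has $n$ components;
\item[(C3)] there are three parameters and the $\LBS$ is disconnected.
\end{itemize}
It is also suggested there, without proof, that numerical invariants destroy the product structure in four-parameter families. We prove (C1) and (C2), and confirm this suggestion.

\begin{htheorem}
Let the $\LBS$ of a generic $n$-parameter family have $m\ge2$ components. Then $m\le n$. If $n=m$, the family is a Cartesian product of one-parameter bifurcations. If $n\ge m+2$, it may fail to be a product, and the failure persists under perturbation of the family.
\end{htheorem}

Generic one-parameter families were studied by Sotomayor \cite{So} and by Malta and Palis \cite{MP}. Their global classification was completed in \cite{IS,St,GIS}. One class of two-parameter families was recently treated by Dorovskiy \cite{Do}. A proof of (C1) through SET is announced in \cite{BI} as future work of Androsov, Bakiev, Filimonov and Ilyashenko. We take a different route, which uses neither moderate equivalence nor the main theorems of \cite{GI,BI}. We join a family to its splitting by a segment and straighten the bifurcation diagrams of all intermediate families at once.

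The counterexample is built on the separatrix graph ``glasses'' of Goncharuk, Kudryashov and Solodovnikov \cite{GKS}. This graph carries a numerical invariant of the kind discovered by Ilyashenko, Kudryashov and Schurov \cite{IKS}. The invariance is proved in those papers for relations finer than weak equivalence, so it cannot be quoted here. We count saddle connections instead.

\begin{remark}
We do not prove (C3) in full. It follows from our results when the $\LBS$ has three components, and when it has two components and the family is simple (Definition~\ref{def:simple}). In the remaining case one component carries a degeneracy of codimension two. This case is tied to the structural stability of generic two-parameter families, an open problem stated in \cite{GIS,GKS}. The conditional theorem of \cite{BI} also allows components of higher codimension, and for those our results do not replace it.
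\end{remark}

\section{Definitions and results}\label{sec:def}

All vector fields and families are $C^\infty$, and $\Vect$ is the space of vector fields on $S^2$. The base of an $n$-parameter family $V=\{v_\eps\}$ is an open ball in $\R^n$. Families carry the compact-open $C^\infty$ topology, and \emph{generic} means belonging to a residual set. A \emph{glocal family} is the germ of a family at a point of the base. We place this point at $0$ and say that the germ unfolds $v_0$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\subsection{Weak equivalence and the LBS}\label{ss:lbs}

\begin{definition}
Glocal families $\{v_\eps\}$ and $\{w_\eps\}$ are \emph{weakly equivalent} if there is a germ of a homeomorphism $h$ of the bases, $h(0)=0$, such that $v_\eps$ is orbitally topologically equivalent to $w_{h(\eps)}$ for all small $\eps$.
\end{definition}

As in \cite{GI}, the $\LBS$ is defined for families whose fields have finitely many singular points and cycles and satisfy a {\L}ojasiewicz inequality at the singular points. All statements about the $\LBS$ refer to such germs. A \emph{separatrix} is an orbit bounding a hyperbolic sector. A \emph{connection} is an orbit that is both a stable and an unstable separatrix.

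\begin{definition}[\cite{GI}]
A \emph{nest} is a maximal set of limit cycles with no singular points between them. A cycle is \emph{non-interesting} if its nest contains an attracting or a repelling cycle, or if one of the two discs complementary to the nest contains only one singular point and this point is hyperbolic. The $\alpha$- or $\omega$-limit set of a non-singular point is \emph{non-interesting} if it is a hyperbolic source, a hyperbolic sink or a non-interesting cycle. Otherwise it is \emph{interesting}.

The set $\ELBS(v_0)$ consists of the non-hyperbolic singular points and cycles, together with the closure of the set of non-singular points whose two limit sets are interesting. The set $\Acc(V)$ consists of all limits of points lying on cycles or separatrices of $v_{\eps_i}$, where $\eps_i\to0$. Finally,
\[
\LBS(V)=\ELBS(v_0)\cap\bigl(\operatorname{Sing}v_0\cup\Acc(V)\bigr).
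\]
\end{definition}

All three sets are closed and $v_0$-invariant. The definition gives the following property.
\begin{itemize}
\item[(L)] If an orbit lies in $\Acc(V)$ (for example, if it is a separatrix of $v_0$) and both its limit sets are interesting, then its closure lies in one component of $\LBS(V)$.
\end{itemize}

\subsection{Cartesian products of bifurcations}

\begin{definition}[cf.\ \cite{BI}]\label{def:prod}
Let $\LBS(V)$ be partitioned into non-empty closed sets $Z_1,\dots,Z_p$. Choose coordinates in which the base is a product $B_1\times\dots\times B_p$, and let $\pi_j$ be the projection onto the coordinate subspace $B_j$. Choose smooth cut functions $\varphi_j$ with disjoint supports such that $\varphi_j=1$ near $Z_j$. The corresponding \emph{split family} is
\[
w_\eps=v_0+\sum_{j=1}^p\varphi_j\,\bigl(v_{\pi_j(\eps)}-v_0\bigr).
\]
The family $V$ is a \emph{Cartesian product} of bifurcations near $Z_1,\dots,Z_p$ if it is weakly equivalent to such a split family.
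\end{definition}

The requirement that $\varphi_j=1$ near $Z_j$ ties the factors to the pieces of the support. It holds for the split families in the main theorem of \cite{BI}.

\subsection{Basic degeneracies and simple families}\label{ss:basic}

By a \emph{degeneracy} we mean a non-hyperbolic singular point, a non-hyperbolic cycle, or the closure of a connection between hyperbolic saddles (possibly a loop). A degeneracy is \emph{basic} if it belongs to Sotomayor's list below.

Each basic degeneracy has a \emph{splitting parameter} $\mu$. This is a smooth function of the field that depends only on the field near the degeneracy and vanishes exactly when the degeneracy survives. The local bifurcations are classical \cite{ALGM,So}.
\begin{itemize}
\item[AH:] A weak focus with non-zero first Lyapunov value; $\mu$ is the trace. One hyperbolic cycle is born for one sign of $\mu$.
\item[SN:] A saddle-node of multiplicity two. It splits into a saddle and a node for $\mu<0$ and vanishes for $\mu>0$. We call it attracting or repelling according to the sign of its non-zero eigenvalue. If its central separatrix returns through the interior of the parabolic sector (case HC), one hyperbolic cycle is born for $\mu>0$.
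\item[SC:] A connection between different saddles; $\mu$ is the signed distance between the separatrices on a cross-section.
\item[SL:] A loop of a saddle with characteristic number $\lambda\ne1$; $\mu$ is as in the case SC. On its monodromic side the loop is attracting if $\lambda>1$ and repelling if $\lambda<1$. One hyperbolic cycle is born for $\mu<0$.
\item[PC:] A cycle of multiplicity two, with Poincar\'e map $P(x)=x+f(x)$, $f''(0)>0$; here $\mu=\min f$. It splits into two hyperbolic cycles for $\mu<0$ and vanishes for $\mu>0$.
\end{itemize}
No other cycles or singular points appear near these degeneracies.

A parabolic cycle has \emph{time functions} $T^\pm$, defined for $\pm x>0$. They satisfy $T^\pm\circ P=T^\pm+1$, and $T^\pm-\int dx/f-\frac12\log f$ has a finite limit at $\pm0$. These properties determine them up to additive constants; a construction is given in Section~\ref{ss:conn}.

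Take a point $a<0$ on each separatrix that winds onto the cycle, and a point $b>0$ on each separatrix that winds off it. The cycle is \emph{non-synchronized} \cite{MP,GIS} if the numbers $T^+(b)-T^-(a)$ for different pairs $(a,b)$ are distinct modulo $1$.

\begin{definition}\label{def:simple}
A glocal family $V$ whose $\LBS$ has $m$ components is \emph{simple} if:
\begin{itemize}
\item[(S1)] $v_0$ has exactly $m$ degeneracies $D_1,\dots,D_m$, all basic, and no connections other than those among the $D_j$;
\item[(S2)] the parabolic cycles of $v_0$ are non-synchronized;
\item[(S3)] the map $\eps\mapsto(\mu_1(v_\eps),\dots,\mu_m(v_\eps))$ given by the splitting parameters has rank $m$ at $0$.
\end{itemize}
\end{definition}

\subsection{Main theorems}

\begin{theorem}[Main theorem]\label{th:main}
For every $n\ge1$, a generic $n$-parameter family has the following property at every point of its base. The $\LBS$ of the germ has at most $n$ components. If it has $n$ components, the germ is simple and is a Cartesian product of $n$ one-parameter bifurcations near these components.
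\end{theorem}

This proves Conjectures 1, 2 and 7 of \cite{BI}. We deduce it from a version with explicit hypotheses, which also allows extra parameters.

\begin{theorem}\label{th:simple}
Let $V$ be a simple $n$-parameter glocal family whose $\LBS$ has $m$ components.
\begin{itemize}
\item[(a)] $V$ is weakly equivalent to every $n$-parameter unfolding of $v_0$ that satisfies \textup{(S3)}.
\item[(b)] $V$ is a Cartesian product of bifurcations near the $m$ components, and any cut functions as in Definition~\ref{def:prod} may be used. In coordinates $(\mu_1,\dots,\mu_m,\delta)$ on the base, the factors are the $\mu_j$-axes, with $\delta\in\R^{n-m}$ attached to any one of them.
\item[(c)] In some continuous coordinates $(t_1,\dots,t_m,\delta)$ the bifurcation diagram is $\bigcup_j\{t_j\in\Lambda_j\}$, where each $\Lambda_j$ is $\{0\}$ or $\{0\}\cup\{1/i:i\ge1\}$. The topological type of the field depends only on the position of each $t_j$ relative to $\Lambda_j$.
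\end{itemize}
\end{theorem}

\begin{theorem}\label{th:counter}
Let $m\ge2$ and $n\ge m+2$. There is a non-empty open set of $n$-parameter families each of which has a germ with the following two properties. Its $\LBS$ has exactly $m$ components, and it is not a Cartesian product for any partition of the $\LBS$ into two or more closed sets.
\end{theorem}

\begin{corollary}
The statement ``in a generic $n$-parameter family, every germ with a disconnected $\LBS$ is a Cartesian product'' is true for $n=2$ and false for every $n\ge4$.
\end{corollary}

\section{Proof of the Main theorem modulo five lemmas}

The lemmas stated in this section are proved in Section~\ref{sec:aux}.

\subsection{Degeneracies in generic families}

The first lemma is a slightly sharper form of a proposition in \cite[\S4.1]{BI}.

\begin{lemma}\label{l:comp}
Every component of the $\LBS$ contains a degeneracy.
\end{lemma}

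In a simple family, therefore, each component $Z_j$ contains exactly one degeneracy $D_j$.

\begin{lemma}[Genericity lemma]\label{l:gen}
Every field in a generic $n$-parameter family has at most $n$ degeneracies. If it has exactly $n$, the germ of the family at this field satisfies \textup{(S1)--(S3)} with $m=n$.
\end{lemma}

\subsection{Sparkling connections}

Let $D$ be a basic degeneracy of $v_0$ that is a parabolic cycle or an attracting loop. Repelling loops are treated by reversing time. Consider a family with parameters $(\mu,y,s)$, where $\mu$ is the splitting parameter of $D$, $y\in(\R^d,0)$ and $s\in[0,1]$. Assume that the field equals $v_0$ when $\mu=0$ and $y=0$. Put $z=(y,s)$. A \emph{box} is a set $\{|\mu|\le\rho,\ |y|\le\rho,\ 0\le s\le1\}$, where $|\cdot|$ is the maximum norm.

In a suitable coordinate on a cross-section, depending smoothly on the parameters, the Poincar\'e map is
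\begin{align*}
&\text{PC:}& P(x)&=x+f(x),\qquad f(x)=\mu+x^2\psi(x,\mu,z),\quad \psi>0;\\
&\text{SL:}& P(x)&=\Delta(x)-\mu,\qquad x>0,\quad \Delta(+0)=0 .
\end{align*}
In the second case $x=0$ lies on the stable separatrix of the saddle.

Let $a$ and $b$ be smooth functions of the parameters with small values. Assume $a<0<b$ in the case PC, and $b=0<a$ in the case SL. The \emph{connection equation} is
\begin{equation}\label{eq:conn}
P^k(a)=b.
\end{equation}
For a fixed $k$ it has no solutions near $\{\mu=0,\ y=0\}$.

Suppose that $a$ continues a point on a separatrix of a hyperbolic saddle winding onto $D$. In the case PC, suppose also that $b$ continues a point on such a separatrix winding off $D$. Then the solutions of \eqref{eq:conn} give the \emph{sparkling connections} of $D$. We fix one point $a$ or $b$ on each of these finitely many separatrices.

\begin{lemma}[Connection lemma]\label{l:conn}
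Let $\eta>0$. In every sufficiently small box, equation \eqref{eq:conn} has no solutions with $\mu\le0$. For all large $k$ its solutions form the graph of a smooth function $\mu=g_k(z)>0$, defined for all $z$ in the box. Moreover:
\begin{itemize}
\item[(a)] $g_k\to0$ uniformly, and the first partial derivatives of $g_k$ are at most $\eta$ in absolute value;
\item[(b)] in the case SL, $-\log g_k\asymp\lambda^k$ uniformly, where $\lambda$ is taken at the corresponding point of the graph;
\item[(c)] if $D$ is a loop or a non-synchronized cycle, no two sparkling connections of $D$ occur at the same point of the box.
\end{itemize}
\end{lemma}

For the one-parameter case compare \cite{IS,GIS}. The asymptotics in (b) is due to \cite{IKS}. For Theorem~\ref{th:simple} the important point is the uniform bound on the derivatives.

\subsection{Independence of the components}

\begin{lemma}[Independence lemma]\label{l:ind}
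Let $V$ be simple. Then every field $v$ close enough to $v_0$ has the following properties.
\begin{itemize}
\item[(a)] Its singular points and cycles are the continuations of the hyperbolic ones of $v_0$, together with those given by the local bifurcations of the $D_j$.
\item[(b)] Its connections are the connections $D_j$ with $\mu_j(v)=0$, together with sparkling connections of the $D_j$.
\end{itemize}
\end{lemma}

\begin{lemma}[Isotopy lemma]\label{l:iso}
Let $V$ be simple, and consider a continuous path of fields close enough to $v_0$. Suppose that the sign $(+,-,0)$ of each $\mu_j$ is constant along the path. Suppose also that the equation of each sparkling connection holds either everywhere or nowhere on the path. Then all fields on the path are orbitally topologically equivalent.
\end{lemma}

\subsection{Proof of Theorems \ref{th:simple} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:simple}]
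\emph{Part 1: a segment of families.}
Let $W=\{w_\eps\}$ be an $n$-parameter unfolding of $v_0$ satisfying (S3). On the bases of $V$ and $W$ take coordinates $\eps=(\mu,\delta)$, where $\mu=(\mu_1,\dots,\mu_m)$ are the splitting parameters. Consider the family
\[
(1-s)v_\eps+s\,w_\eps,\qquad 0\le s\le1 .
\]
At $\eps=0$ its field is $v_0$, and the differential of the splitting parameters with respect to $\eps$ does not depend on $s$. So near $\{0\}\times[0,1]$ we may use the splitting parameters, $\delta$ and $s$ as coordinates. We denote them again by $(\mu,\delta,s)$. For $s=0$ and $s=1$ they are the original coordinates.

\emph{Part 2: straightening.}
Write $z_j$ for all the coordinates except $\mu_j$. If $D_j$ has no sparkling connections, put $G_j(t,z_j)=t$.

For the other $j$, apply Lemma~\ref{l:conn} with $\eta=1/(2m)$ in a common box of size $\rho$. Discard the finitely many equations with small $k$, which have no solutions near $\{\mu=0,\delta=0\}$. The remaining graphs for $D_j$ are pairwise disjoint, have a common connected domain, and tend to zero uniformly. Hence they can be listed as
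\[
g_j^1>g_j^2>\dots>0 .
\]
Put $G_j(t,z_j)=t$ for $t\le0$ and $G_j(1/i,z_j)=g_j^i(z_j)$, and interpolate linearly in $t$ on each interval $[1/(i+1),1/i]$.

Every $G_j$ is continuous, strictly increasing in $t$, and $\frac12$-Lipschitz in $(\mu_i)_{i\ne j}$. It vanishes at $t=0$. So for small $t=(t_1,\dots,t_m)$ the system
\[
\mu_j=G_j(t_j,z_j),\qquad j=1,\dots,m,
\]
is the fixed point equation for a contraction of the cube $|\mu|\le\rho$. Its unique solution $\mu=M(t,\delta,s)$ is continuous, and $M(0,\delta,s)=0$.

By strict monotonicity, $t$ can be recovered from $(\mu,\delta,s)$. By invariance of domain,
\[
\Psi_s(t,\delta)=(M(t,\delta,s),\delta)
\]
is therefore a germ of a homeomorphism for each $s$. By construction, $\mu_j$ has the sign of $t_j$, and $\mu_j=g_j^i(z_j)$ if and only if $t_j=1/i$.

\emph{Part 3: conclusion.}
For fixed small $(t,\delta)$, the path $s\mapsto(\Psi_s(t,\delta),s)$ satisfies the hypotheses of Lemma~\ref{l:iso}. Hence $h=\Psi_1\circ\Psi_0^{-1}$ is the base map of a weak equivalence between $V$ and $W$. This proves (a).

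Let $W$ be a split family as in (b). Near $D_j$ the field $w_\eps$ coincides with $v_{\pi_j(\eps)}$, so $\mu_j(w_\eps)=\mu_j(v_\eps)$. Thus $W$ satisfies (S3), and (b) follows from (a).

For (c), use the coordinates given by $\Psi_0$. By Lemma~\ref{l:ind} and the Andronov--Pontryagin criterion, a field of $V$ is structurally unstable exactly when $t_j\in\Lambda_j$ for some $j$. If two points have the same position relative to all the $\Lambda_j$, then Lemma~\ref{l:iso} applies to the segment joining them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take a family as in Lemma~\ref{l:gen}. If the $\LBS$ of a germ has at least $n$ components, then $v_0$ has at least $n$ degeneracies by Lemma~\ref{l:comp}. By Lemma~\ref{l:gen} it has exactly $n$. So there are exactly $n$ components and the germ is simple. Now apply Theorem~\ref{th:simple}(b).
\end{proof}

\section{Families that are not Cartesian products}

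In this section we prove Theorem~\ref{th:counter}. Put $q=n-m-2\ge0$.

We use two standard tools, both here and in Section~\ref{sec:aux}. The first is a \emph{trap} of $v_0$. This is a compact domain containing no saddles or saddle-nodes, such that $v_0$ is transverse to its boundary and points inwards. An orbit is \emph{trapped} if it enters the interior of a trap. Nearby orbits of nearby fields enter the same trap, so they are not connections.

The second is the Poincar\'e--Bendixson theorem for limit periodic sets \cite[Ch.~2]{Ro}.
\begin{itemize}
\item[(PB)] Let $v_0$ have finitely many singular points, and let cycles of fields $v_i\to v_0$ converge to a set $K$ in the Hausdorff metric. Then $K$ is a singular point, a cycle, or a connected union of singular points and orbits that tend to these points in both directions of time.
\end{itemize}
Small neighborhoods of saddles and saddle-nodes contain no cycles. So if $K$ contains such a point, it also contains an orbit entering this point and an orbit leaving it.

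\subsection{The unperturbed field}

Start with the north--south flow and modify it as follows.
\begin{enumerate}
\item Replace an arc of one meridian by the graph ``glasses'' \cite{GKS}. It consists of a saddle $L_1$ with a loop $l_1$ in the northern hemisphere, a saddle $L_2$ with a loop $l_2$ in the southern one, and a connection $l_0$ from $L_1$ to $L_2$. Both loops lie on the same side of the meridian, and the equator remains transverse to the field. The loop $l_1$ attracts from inside and $l_2$ repels from inside. Let $\lambda_1>1$ be the characteristic number of $L_1$, and $\lambda_2>1$ that of $L_2$ for the reversed field.

\item Inside $l_1$ place a source, a sink and a saddle $I_1$. The stable separatrices of $I_1$ come from the source. One unstable separatrix, $\gamma_1$, winds onto $l_1$, and the other tends to the sink. Inside $l_2$ place the time-reversed picture, with a saddle $I_2$ and a stable separatrix $\gamma_2$ winding off $l_2$.

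\item Replace the sink inside $l_1$ by a saddle and two sinks, so that the incoming separatrix becomes a connection and the other stable separatrix of the new saddle comes from the source. Repeat with one of the new sinks, making $q$ replacements in all. This gives a chain of connections $I_1\to S_1\to\dots\to S_q$.

\item Surround the south pole by $m-1$ small concentric parabolic cycles $c_1,\dots,c_{m-1}$, each attracting from outside.
\end{enumerate}
Call the resulting field $v_0$. All its singular points are hyperbolic, and its only cycles are the $c_i$. Let $Z_1$ be the closure of the union of $l_0,l_1,l_2,\gamma_1,\gamma_2$ and the chain.

Every orbit outside $Z_1$ is trapped for $v_0$ or for $-v_0$. By compactness, all connections of nearby fields lie in any prescribed neighborhood of $Z_1$. No cycle can cross the equator, so by (PB) all cycles of nearby fields lie near $l_1$, $l_2$ or the $c_i$. The cycles $c_i$ are non-interesting, and every unfolding of $v_0$ has
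\[
\LBS=Z_1\sqcup c_1\sqcup\dots\sqcup c_{m-1}.
\]

Let $\mu_1,\mu_2$ be the splitting parameters of the loops, $\sigma\in\R^{q+1}$ those of $l_0$ and the chain, and $\nu\in\R^{m-1}$ those of the cycles. There are $n$ of them in all. Put $\theta=\log\lambda_1/\log\lambda_2$. Consider an unfolding $V$ such that
\begin{equation}\label{eq:G}
(\mu_1,\mu_2,\sigma,\nu)\ \text{are coordinates on the base, and}\quad
\frac{\partial\theta}{\partial\nu_i}(0)>0\ \text{ for all } i .
\end{equation}
Such unfoldings exist, because the splitting parameters and $\theta$ can be varied independently by perturbations supported in disjoint small discs.

Every family close to $V$ contains a field for which all the splitting parameters vanish. This field again fits the description above, and the germ at it satisfies \eqref{eq:G}. So it suffices to prove that \eqref{eq:G} excludes a product decomposition.

\subsection{Fields with the maximal number of connections}

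Let $X$ be the set of small parameter values for which the field has $q+4$ connections.

\begin{lemma}\label{l:X}
Near the origin, $X$ is a disjoint union of sets $X_{k,k'}$ with the following properties.
\begin{itemize}
\item[(a)] On $X_{k,k'}$ we have $\sigma=0$, $\mu_1=g_k$, $\mu_2=\tilde g_{k'}$ and $|\theta-k'/k|\le C/k$. Here $g_k$ and $\tilde g_{k'}$ are given by Lemma~\ref{l:conn} for $\gamma_1$ and $\gamma_2$.
\item[(b)] Every connected subset of $X$ lies in one $X_{k,k'}$.
\item[(c)] The origin belongs to the closure of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Only $q+4$ unstable separatrices of $v_0$ are not trapped: $l_0,l_1,l_2,\gamma_1$ and those of the chain. Likewise, only $q+4$ stable separatrices are not trapped for $-v_0$. At a point of $X$, the continuations of all of them must be connections.

The unstable separatrix continuing the last link of the chain can reach only $S_q$, so this link survives. Going backwards, we see that the whole chain survives.

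If $\mu_1\le0$, the continuation of $\gamma_1$ tends to a loop or a cycle. Hence $\mu_1>0$. Both unstable separatrices of $L_1$ then cross the equator and never return. So the stable separatrix continuing $l_1$ must coincide with the continuation of $\gamma_1$, that is, $\mu_1=g_k$ for some $k$. In the same way $\mu_2=\tilde g_{k'}$.

When $\mu_1,\mu_2>0$, the unstable separatrices of $L_1$ meet the equator at points $x_1$ and $x_1+d_1$. The stable separatrices of $L_2$ meet it at points $x_2$ and $x_2+d_2$. Here $x_1$ and $x_2$ lie on the continuations of $l_0$. The numbers $d_1,d_2$ have the same sign, say positive, because the loops lie on the same side of the meridian. By the estimate \eqref{eq:dulac} below for the passage near a saddle, $d_j\asymp\mu_j^{\lambda_j}$. These four separatrices form two connections if and only if $x_1=x_2$ and $d_1=d_2$. Thus $X$ is the union of the sets
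\[
X_{k,k'}=\{\sigma=0,\ \mu_1=g_k,\ \mu_2=\tilde g_{k'},\ d_1=d_2\}.
\]

Whenever $\mu_1=g_k$ and $\mu_2=\tilde g_{k'}$, Lemma~\ref{l:conn}(b) gives
\begin{equation}\label{eq:dd}
\log(-\log d_1)-\log(-\log d_2)=k\,(\theta-k'/k)\log\lambda_2+O(1).
\end{equation}
This proves (a). The graphs of the $g_k$ are disjoint and locally finite in $\{\mu_1>0\}$, and likewise for the $\tilde g_{k'}$. So $k$ and $k'$ are locally constant on $X$, which proves (b).

To prove (c), fix a small $r>0$. Put $\sigma=0$ and $\nu=(t,0,\dots,0)$ with $|t|\le r$. Take $k$ large and $k'=\lfloor k\theta(0)\rfloor$. By Lemma~\ref{l:conn}(a) and the contraction principle, the system $\mu_1=g_k$, $\mu_2=\tilde g_{k'}$ has a solution that is continuous in $t$. It tends to zero uniformly as $k\to\infty$. By \eqref{eq:G}, the right-hand side of \eqref{eq:dd} tends to $\pm\infty$ at $t=\pm r$. Hence $d_1=d_2$ for some $|t|<r$. As $r$ is arbitrary, (c) follows.
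\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}

Suppose that $V$ is weakly equivalent to a split family $W$, with base map $h$. Let $Z'$ be the member of the partition that contains $Z_1$, and let $Z''$ be the union of the others. Then $Z''$ is a non-empty union of cycles $c_i$.

The base of $W$ has coordinates $(\xi,\zeta)\in B'\times B''$ with the following property. The field $w_{(\xi,\zeta)}$ depends only on $\xi$ near $Z'$, and only on $\zeta$ near $Z''$. We take $B'$ and $B''$ to be small balls.

All connections lie near $Z_1$, so the number of connections of $w_{(\xi,\zeta)}$ depends only on $\xi$. This number is a topological invariant. By Lemma~\ref{l:X}(c) there are points $\eps^i\in X_{k_i,k_i'}$ with $\eps^i\to0$. Then $k_i,k_i'\to\infty$ and $k_i'/k_i\to\theta(0)$.

Write $h(\eps^i)=(\xi^i,\zeta^i)$. The set $h^{-1}(\{\xi^i\}\times B'')$ is connected, lies in $X$, and contains $\eps^i$. Hence it lies in $X_{k_i,k'_i}$. Letting $i\to\infty$ in Lemma~\ref{l:X}(a), we obtain
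\begin{equation}\label{eq:incl}
h^{-1}(\{0\}\times B'')\subset\{\mu_1=\mu_2=0,\ \sigma=0,\ \theta=\theta(0)\}.
\end{equation}

Now take a small parameter value with $\mu_1=\mu_2=0$, $\sigma=0$ and all $\nu_i>0$. The corresponding field has no cycles. Let $(\xi,\zeta)$ be the image of this value under $h$. Then $w_{(0,\zeta)}$ has no cycles near $Z''$, and in particular $\zeta\ne0$. Near $Z'$ this field coincides with $v_0$. Therefore all its cycles are semistable.

On the other hand, $\eps=h^{-1}(0,\zeta)$ is non-zero. By \eqref{eq:incl} it has $\nu\ne0$ and $\theta(\eps)=\theta(0)$. Since $\theta$ is strictly increasing in each $\nu_i$, some $\nu_i$ is negative. So $v_\eps$ has an attracting cycle and cannot be equivalent to $w_{(0,\zeta)}$. This contradiction proves the theorem.\qed

\section{Proofs of the lemmas}\label{sec:aux}

\subsection{Components of the LBS: proof of Lemma \ref{l:comp}}

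Hyperbolic sinks, sources and cycles do not belong to the $\ELBS$, since all nearby non-singular points have a non-interesting limit set. Let $Z$ be a component of the $\LBS$ without non-hyperbolic singular points or cycles. It is closed and invariant.

Suppose that $Z$ contains a non-singular orbit. Its limit sets lie in $Z$, so they are hyperbolic saddles or polycycles with such vertices. Then the orbit itself, or an edge of a polycycle, is a connection between hyperbolic saddles.

Otherwise $Z$ is a single hyperbolic saddle, and this saddle is a limit of non-singular points of the $\ELBS$. Their orbits accumulate on one of its separatrices. That separatrix lies in $\ELBS\cap\Acc$, and hence in $Z$, a contradiction.\qed

\subsection{Proof of the Connection lemma}\label{ss:conn}

Replacing $a$ by a fixed forward iterate only shifts $k$. In the case PC the same holds for a backward iterate of $b$. So we may assume $|a|,|b|\le r$, where $r$ is as small as we wish and is chosen before the box.

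Put $F=P^k(a)-b$. At a solution, put $x_i=P^i(a)$ and $w_i=(P^{k-i})'(x_i)$. For the derivative $\partial$ with respect to any parameter,
\begin{equation}\label{eq:chain}
\partial F=\sum_{i=0}^{k-1}w_{i+1}\,(\partial P)(x_i)+w_0\,\partial a-\partial b .
\end{equation}

\emph{Part 1: existence and uniqueness.}
If $\mu\le0$, the orbit of $a$ never reaches $b$. If $\mu>0$, it moves towards $b$ by at least $\mu$ at each step; for a loop this follows from the bound $\Delta'\le\frac12$ in Part 3. So every solution satisfies $k\mu\le2r$. For $\mu=\rho$ and large $k$, the orbit passes $b$ in fewer than $k$ steps. By continuity, for each $z$ there is a solution $\mu\in(0,\rho)$.

We show below that for large $k$ the derivative $\partial_\mu F$ is non-zero and has the same sign at all solutions. Hence the solution is unique and depends smoothly on $z$. It is at most $2r/k$.

\emph{Part 2: a parabolic cycle.}
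For $\mu\ge0$ we have $f\asymp\mu+x^2$ and $f'=O(x)$, so $(f')^2=O(f)$. Wherever $f>0$, Taylor's formula gives
\[
\log\frac{f(P(x))}{f(x)}=f'+O(f),\qquad
\log P'=f'+O(f),\qquad
\int_x^{P(x)}\frac{dt}{f(t)}=1-\frac{f'}2+O(f).
\]
Sum these along an orbit $x_0,\dots,x_k$, using $f(x_i)=x_{i+1}-x_i$:
\begin{gather}
(P^k)'(x_0)=\frac{f(x_k)}{f(x_0)}\,e^{O(x_k-x_0)},\label{eq:dist}\\
\int_{x_0}^{x_k}\frac{dt}{f(t)}+\frac12\log\frac{f(x_k)}{f(x_0)}=k+O(x_k-x_0).\label{eq:time}
\end{gather}
The constants are uniform and do not depend on $r$.

Now fix $r$, so that $f(a)\asymp f(b)\asymp1$. By \eqref{eq:dist}, $w_{i+1}\asymp1/f(x_i)$ and $w_0\asymp1$. Also $\partial_\mu f=1+O(x^2)\ge\frac12$ and $\partial_zf=O(x^2)=O(f)$. So \eqref{eq:chain} and the Cauchy--Schwarz inequality give
\[
|\partial_zF|\le Ck,\qquad
\partial_\mu F\ge c\sum_{i<k}\frac1{f(x_i)}-C\ge\frac{c\,k^2}{b-a}-C .
\]
Hence $\partial_\mu F>0$ for large $k$, and $\partial_zg_k=O(1/k)$. This proves (a).

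For (c), fix a small $r_0>0$ independent of $r$ and put
\[
\Phi^\pm(x)=\int_{\pm r_0}^x\frac{dt}{f(t)}+\frac12\log f(x),\qquad \pm x>0 .
\]
For $\mu=0$, formula \eqref{eq:time} shows that the limits
\[
T^-(x)=\lim_{k\to\infty}\bigl(\Phi^-(P^kx)-k\bigr),\qquad
T^+(x)=\lim_{k\to\infty}\bigl(\Phi^+(P^{-k}x)+k\bigr)
\]
exist and that $T^\pm=\Phi^\pm+O(x)$. These are the time functions.

The convergence is uniform, so $T^\pm$ depend continuously on the field among the fields that retain the parabolic cycle. By \eqref{eq:dist}, the derivatives of the approximating functions are $\asymp1/f(x)$. So $T^\pm$ are strictly increasing. We use both facts in Section~\ref{ss:gen}.

For $\mu>0$ put $\tau=\int_{-r_0}^{r_0}dt/f$. At a solution of \eqref{eq:conn}, formula \eqref{eq:time} gives
\[
\Phi^+(b)-\Phi^-(a)+\tau=k+O(r).
\]
In a small box, $\Phi^+(b)$ and $\Phi^-(a)$ differ by $O(r)$ from the values $T^+(b)$ and $T^-(a)$ computed for $v_0$. Thus
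\[
T^+(b)-T^-(a)\equiv-\tau+O(r)\pmod 1 .
\]
The left-hand sides for different pairs of separatrices are distinct modulo $1$, and their classes do not depend on $r$. So if $r$ is small, at most one pair is connected. The number $k$ is then unique as well.

\emph{Part 3: a loop.}
We use the standard estimates for the correspondence map of a hyperbolic saddle with characteristic number $\lambda$ in a smooth family (\cite[\S4]{IKS}; see also \cite{MV}). Uniformly in the parameters, as $x\to+0$,
\begin{equation}\label{eq:dulac}
\Delta(x)\asymp x^\lambda,\qquad
0<\Delta'(x)=O(x^{\lambda-1}),\qquad
\partial\Delta(x)=O(x^\lambda|\log x|).
\end{equation}
Since $\lambda>1$, we can choose $r$ so that $\Delta'\le\frac12$ and $|\partial\Delta|\le\eta'$ on $(0,r]$, for any given $\eta'>0$. Then $w_k=1$ and $0<w_i\le2^{i-k}$. So \eqref{eq:chain} gives
\[
-\partial_\mu F\ge1-\eta'-C2^{-k},\qquad
|\partial_zF|\le2\eta'+C2^{-k}.
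\]
This proves (a). Statement (c) holds because only one orbit can coincide with the stable separatrix.

At a solution, $\mu=\Delta(x_{k-1})\le x_{k-1}/2$. For $i\le k-2$ it follows that $x_{i+1}\ge2\mu$, and so $x_{i+1}\le\Delta(x_i)\le\frac32x_{i+1}$. Hence
\[
-\log x_{i+1}=-\lambda\log x_i+O(1)\quad(i\le k-2),\qquad
-\log\mu=-\lambda\log x_{k-1}+O(1).
\]
Iterating, we get $-\log\mu=\lambda^k(-\log a+O(1))$, where the $O(1)$ does not depend on $r$. For small $r$ this is (b).\qed

\subsection{Proof of the Independence lemma}

The proof consists of three claims about $v_0$, followed by two steps about nearby fields. The hypotheses are symmetric under reversal of time.

\begin{claim}\label{c1}
An orbit $\gamma$ with an interesting $\alpha$-limit set and a non-interesting $\omega$-limit set is trapped.
\end{claim}

\begin{proof}
This is clear if $\omega(\gamma)$ is a hyperbolic sink or cycle. Let it be a non-interesting parabolic cycle $c$. All cycles of its nest are non-interesting, so $\alpha(\gamma)$ is not among them. Hence $c$ is an extreme cycle of the nest, and $\gamma$ lies in the adjacent complementary disc.

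This disc cannot contain just one singular point that is hyperbolic. If it did, that point would be a source and would equal $\alpha(\gamma)$. So either the nest contains a hyperbolic cycle, or the other complementary disc contains a single singular point, which is hyperbolic.

Take a closed transversal close to $c$ on the side of $\gamma$. If the nest contains hyperbolic cycles, the first of them beyond $c$ is attracting. The annulus from the transversal to slightly beyond this cycle is then a trap. Otherwise the disc bounded by the transversal and containing $c$ is a trap.
\end{proof}

\begin{claim}\label{c2}
Let $\gamma$ be an unstable separatrix of $v_0$ that is not trapped. Then $\bar\gamma\subset Z_j$ for some $j$, and either $\bar\gamma=D_j$ or $\omega(\gamma)=D_j$. If $\omega(\gamma)$ is a saddle-node, then it is attracting, and $\gamma$ enters the interior of its parabolic sector.
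\end{claim}

\begin{proof}
By Claim~\ref{c1}, $\omega(\gamma)$ is interesting. By (L), $\bar\gamma$ lies in some $Z_j$. If $\omega(\gamma)$ is a hyperbolic saddle, then $\gamma$ is a connection, and $\bar\gamma=D_j$ by (S1). Otherwise $\omega(\gamma)$ is a non-hyperbolic point, a non-hyperbolic cycle, or a polycycle made of connections. The only such set in $Z_j$ is $D_j$. The last assertion holds because (S1) excludes connections ending at a saddle-node.
\end{proof}

\begin{claim}\label{c3}
Let $D_j$ be a repelling loop, or a parabolic cycle onto which a non-trapped separatrix winds. Then every orbit winding off $D_j$ is either trapped, or is a stable separatrix of a hyperbolic saddle whose two unstable separatrices are trapped.
\end{claim}

\begin{proof}
The set $D_j$ is interesting; for a cycle this follows from Claim~\ref{c1}. We show first that every orbit $\gamma$ winding off $D_j$ lies in $\Acc(V)$.

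For a cycle, apply Lemma~\ref{l:conn} to $V$. Take $a$ on the given separatrix, which belongs to a hyperbolic saddle by Claim~\ref{c2}. Take for $b$ the constant coordinate of a point of $\gamma$. The separatrix passes through $b$ for a sequence of parameter values tending to $0$, so $\gamma\subset\Acc(V)$. For a loop, reverse time and take $a$ constant.

If $\gamma$ is not trapped, then $\bar\gamma\subset Z_j$ by Claim~\ref{c1} and (L). The orbit $\gamma$ lies in the open disc on the repelling side of $D_j$. No orbit in this disc has its $\omega$-limit set in $D_j$. So $\omega(\gamma)$ is a hyperbolic saddle in this disc. Its unstable separatrices stay in the disc, and they are trapped by Claim~\ref{c2}.
\end{proof}

\emph{Connections of a nearby field $v$.}
If $v$ has a saddle born from an attracting saddle-node, one of its unstable separatrices goes directly to the newborn node. Every other unstable separatrix of $v$ continues an unstable separatrix $\gamma$ of $v_0$. If $\gamma$ is trapped, its continuation is not a connection. Otherwise $\gamma\subset Z_j$ is as in Claim~\ref{c2}, and we go through the types of $D_j$.

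\begin{itemize}
\item[AH:] This case does not occur, since an attracting focus lies in a trap.

\item[SN:] By Claim~\ref{c2}, the unstable separatrix $\gamma'$ of the saddle-node is trapped or homoclinic. For $\mu_j\le0$, the continuation of $\gamma$ tends to the node, or enters the interior of the parabolic sector. For $\mu_j>0$ it follows $\gamma'$. It is then trapped, or stays in an annulus without singular points around the homoclinic curve. In no case is it a connection.

\item[SC:] Here $\bar\gamma=D_j$. By Claim~\ref{c2}, both unstable separatrices of the end saddle are trapped. For $\mu_j\ne0$ the continuation of $\gamma$ follows one of them.

\item[SL:] The second unstable separatrix $\gamma'$ of the saddle lies on the non-monodromic side of the loop. So it is trapped by Claim~\ref{c2}. The continuation of $\gamma$ may hit the stable separatrix, forming the loop or a sparkling connection. It may also follow $\gamma'$, or wind onto the loop or the newborn cycle. The only other possibility is that the loop is repelling and the continuation spirals away from it.

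\item[PC:] The continuation of $\gamma$ tends to a cycle near $D_j$, or passes to the repelling side and spirals away.
\end{itemize}

It remains to follow an orbit of $v$ that spirals away. It crosses a fixed compact segment $I$ of the cross-section, slightly longer than a fundamental segment, on the repelling side. By Claim~\ref{c3}, each point of $I$ has a neighborhood whose orbits are trapped for all $v$ close to $v_0$. The only possible exception is the continuation of a stable separatrix passing through that point. By compactness of $I$, our orbit is trapped or is a sparkling connection. This proves (b).

\emph{Singular points and cycles of $v$.}
The statement about singular points follows from the implicit function theorem. Let $K$ be a limit of cycles as in (PB), and suppose that $K$ is not a cycle.

If $K$ contains a sink, a source or a weak focus, then $K$ is that point. Indeed, such a point has arbitrarily small absorbing or repelling neighborhoods.

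If $K$ contains an attracting saddle-node, it contains its unstable separatrix. This separatrix is not trapped, for otherwise $K$ would lie in a trap. So it is homoclinic by Claim~\ref{c2}. The homoclinic curve has arbitrarily small absorbing neighborhoods, so it equals $K$. A repelling saddle-node is treated by reversing time.

In the remaining case $K$ consists of connections $D_j$. They are pairwise disjoint, so $K$ is a loop.

Thus all cycles of $v$ lie near the cycles, weak foci, homoclinic curves and loops of $v_0$. There they are described in Section~\ref{ss:basic}. This proves (a).\qed

\subsection{Proof of the Isotopy lemma}

We use a theorem of Fedorov \cite{Fe}, in the form given in \cite[\S3.2]{GI}. Consider a field with the finiteness properties of Section~\ref{ss:lbs} and without elliptic sectors. Choose a small closed transversal around each attracting or repelling singular point, on each side of each cycle, and on each monodromic side of each polycycle.

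The \emph{LMF graph} of the field consists of the singular points, the cycles, these transversals, and the separatrices, cut off where they meet the transversals. Its edges are oriented, and its vertices and edges are labelled by their types. The theorem says that two fields are orbitally topologically equivalent if their LMF graphs are isotopic in $S^2$ with orientations and labels preserved.

It suffices to show that the isotopy class of the graph is locally constant along the path. By Lemma~\ref{l:ind} and the hypotheses, the singular points, cycles and connections vary continuously and keep their types, and no new ones appear.

A sparkling connection crosses a closed transversal near $D_j$, so it is not an edge of a polycycle. Hence the only monodromic polycycles are the surviving loops $D_j$, and they too persist along the path. The transversals chosen for one field of the path therefore serve for all nearby fields of the path.

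A separatrix that is not a connection either crosses one of these transversals or enters the interior of a parabolic sector of a saddle-node. Both properties persist along the path. In the second case the closure of the separatrix varies continuously, since the separatrix stays near the saddle-node once it has entered a small part of the sector.

So the LMF graphs form, locally, a continuous family of embeddings of one labelled graph. In such a family the cyclic orders of edges at the vertices and the mutual position of the connected components are constant. These data determine an embedded graph in the oriented sphere up to isotopy.\qed

\subsection{Proof of the Genericity lemma}\label{ss:gen}

\emph{Part 1: degeneracies.}
Near a given field, a degeneracy is described by smooth equations on the field and, possibly, on an auxiliary point $x$.
\begin{itemize}
\item For a singular point these are $v(x)=0$ and the equations of a stratum of the semialgebraic set of non-hyperbolic $3$-jets.
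\item For a cycle they are $P(x)=x$ and $P'(x)=1$.
\item For a connection the distance between the separatrices must vanish.
\end{itemize}
Call the number of equations minus the number of auxiliary variables the codimension. It is always at least one.

A non-basic degeneracy satisfies a system of codimension at least two. For singular points this holds for the corresponding strata. For a cycle or a loop we add the equation $P''(x)=0$ or $\lambda=1$.

Take finitely many distinct degeneracies, with at most one such added equation. The joint system is a submersion. Indeed, each degeneracy has a point that lies on none of the others, and for a connection we choose a non-singular one. Perturbations supported near this point vary the equations of this degeneracy arbitrarily and do not affect the rest. The equation $\lambda=1$ is varied by a perturbation at the saddle, and its effect on the connections is compensated in the same way.

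Since $\Vect$ is second countable, countably many such local systems cover all cases. By Thom's transversality theorem, a generic $n$-parameter family is transverse to all of them. So no system of codimension greater than $n$ has a solution in it. Thus a field of the family has at most $n$ degeneracies. If it has $n$, they are all basic, and transversality is condition (S3).

\emph{Part 2: extra connections and synchronization.}
Let $v_*$ have exactly $n$ degeneracies $D_j$, all basic. Let $\mathcal M$ be the set of fields near $v_*$ for which all $n$ splitting parameters vanish. The singular points and their local separatrices depend continuously on $v\in\mathcal M$. Call $v\in\mathcal M$ \emph{bad} if it has a connection other than the $D_j$, or if one of the cycles $D_j$ is synchronized. We claim that the bad fields form a meagre subset of $\mathcal M$.

Fix two local separatrices not contained in the $D_j$, and a number $N$. The fields for which these separatrices are joined by an orbit arc of time length at most $N$ form a closed set. This set is nowhere dense. Indeed, the connection is destroyed by a small perturbation in a flow box disjoint from all the $D_j$, and such a perturbation preserves $\mathcal M$.

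Next fix a parabolic cycle $D_j$, two unstable and two stable local separatrices, and a number $N$. Consider the fields for which these separatrices reach fixed compact segments on the two sides of the cycle within time $N$, at points $a,a'$ and $b,b'$ satisfying
\[
T^+(b)-T^-(a)\equiv T^+(b')-T^-(a')\pmod1 .
\]
This set is closed, because $T^\pm$ depend continuously on the field. It is nowhere dense, because a perturbation in a flow box away from the $D_j$ can shift $a$ alone, and $T^-$ is strictly increasing.

Every bad field lies in one of countably many sets of these two kinds. So the bad fields are meagre in $\mathcal M$.

Finally, take a closed ball $Q$ in the base with rational center and radius. Consider the families that map $Q$ into the neighborhood defining $\mathcal M$ and meet $\mathcal M$ over $Q$ exactly once, transversally and at an interior point. They form an open set. On this set, the map sending a family to its field $v\in\mathcal M$ is continuous. It is also open: for $v'\in\mathcal M$ close to $v$, adding $v'-v$ to all fields of the family moves the intersection to $v'$. Therefore the preimage of the bad set is meagre.

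Countably many pairs $(\mathcal M,Q)$ account for all fields with $n$ degeneracies in the families of Part~1. Removing the corresponding meagre sets gives (S1) and (S2).\qed

\end{document}
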